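\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\limean}{l.i.m.}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Eigenfunction Expansions and Strongly Singular Potentials]{On the
Eigenfunction Expansion for Schr\"odinger Operators with Strongly Singular
Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

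\begin{abstract}
We give a short proof of the theorem of Gesztesy and Zinchenko that the
Weyl--Titchmarsh coefficient of a strongly singular half-line Schr\"odinger
operator, although not a Herglotz function, yields the spectral function. Two
elementary facts are used. First, an analytic factor can be moved inside a Borel
transform at the cost of an analytic error. Second, there is a complex-valued
step function whose eigenfunction transform has no real zeros. Together they give
the spectral measure by a single formula valid on the whole real line. The step
function turns out to be a cyclic vector, so that unitarity of the transform
follows as well.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Our aim is a short proof of the eigenfunction expansion for Schr\"odinger
operators $H=-d^2/dx^2+V$ on $(a,\infty)$, $a\in\R$, where
\begin{equation}\label{1.1}
V=\ol V\in L^1_{\mathrm{loc}}((a,\infty);dx)
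\end{equation}
is singular enough at $a$ to make a boundary condition there unnecessary. Suppose
that the solution $\phi(z,\cdot)$ which is square integrable near $a$ can be
chosen analytic in $z$ across the real axis. The main result of Gesztesy and
Zinchenko \cite[Theorem 3.5]{GZ06} then says that the transform
$\wh f(\la)=\int dx\,\phi(\la,x)f(x)$ diagonalizes $H$, with a scalar measure
$d\rho$ obtained by Stieltjes inversion from a Weyl--Titchmarsh coefficient $m$.
The difficulty is that $m$ need not be a Herglotz function.

Scalar expansions with two singular endpoints go back to Kodaira \cite{Ko49} and
to Kac; see \cite{FLL12} and \cite{Sm16} for this history. The proof in
\cite{GZ06} starts from Stone's formula, as Hinton and Schneider \cite{HS98} had
done in the classical setting (see also \cite{BE05}). Fulton, Langer, and Luger
\cite{FLL12} deduce the existence of a scalar measure from Krein's theorem on
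directing functionals, without identifying it in terms of $m$. The simplest proof
of the full theorem known to us is due to Kostenko, Sakhnovich, and Teschl
\cite[Sect.\ 3]{KST12}; it is the one followed in \cite[Sect.\ 9]{EGNT13} and
relied on in \cite{Sm16}.

We share with \cite{GZ06} and \cite{KST12} the identity
\begin{equation}\label{1.2}
(f,(H-z)^{-1}g)=\ol{\wh f(\ol z)}\,\wh g(z)\,m(z)+\text{an analytic function},
\end{equation}
for compactly supported $f,g$, and the idea of solving it for $m$. From there,
the proof in \cite{KST12} has four steps. The factors in front of $m$ are moved
to the real axis by dominated convergence and a weighted inversion formula is
applied. The measure is pieced together from intervals, with a different test
function on each. The real zeros of $\wh f$ are treated by a separate argument
about eigenvalues. Finally, the transform is shown to intertwine $H$ with
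multiplication by $\la$ and then to be onto.

Here the first step is replaced by an exact identity involving a difference
quotient. This identity is insensitive to zeros of the factors, so the third step
disappears. The second step disappears because there is one \emph{complex-valued}
test function $h$ whose transform has no real zeros. It gives
\begin{equation}\label{1.3}
d\rho(\la)=\frac{d\|E_H(\la)h\|^2}{|\wh h(\la)|^2},\quad \la\in\R,
\end{equation}
where $E_H$ is the spectral family of $H$. The same $h$ exhibits the inverse
transform as $k\mapsto(k/\wh h)(H)h$. This map is defined on all of
$L^2(\R;d\rho)$, isometric, and intertwining by the functional calculus, which
takes care of the fourth step.

Section \ref{s2} contains the one lemma on Borel transforms that we need. In
Section \ref{s3} we construct $h$ and prove the expansion theorem and unitarity.
Section \ref{s4} illustrates both ingredients for the Bessel operator and shows
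that $h$ cannot in general be taken real. The classical Stieltjes inversion
formula is recalled, with its proof, in Appendix \ref{sA}. Beyond that formula,
the proofs use only the spectral theorem and the basic facts on Sturm--Liouville
equations listed after Hypothesis \ref{h3.1}.

\section{Borel Transforms and Their Jumps}\label{s2}

By a measure we mean a complex Radon measure on $\R$; thus its total variation is
finite on bounded sets. A function is \emph{analytic near} $S\subseteq\R$ if it
is analytic in an open subset of $\C$ containing $S$.

\begin{definition}\label{d2.1}
Let $u$ be defined at the nonreal points of a complex neighborhood of $\R$. We
say that $u$ has the measure $d\mu$ as its \emph{jump} if for each bounded open
interval $I\subset\R$ there is a function $r_I$, analytic near $I$, such that
\begin{equation}\label{2.1}
u(z)=\int_I\frac{d\mu(\la)}{\la-z}+r_I(z)
\end{equation}
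for all nonreal $z$ in some neighborhood of $I$.
\end{definition}

\begin{lemma}\label{l2.2}
$(i)$ If $d\mu$ is a finite measure, then $\int_\R d\mu(\la)\,(\la-z)^{-1}$ has
jump $d\mu$.\\
$(ii)$ If $u$ has jump $d\mu$, then for all real $\la_1<\la_2$,
\begin{equation}\label{2.2}
\mu((\la_1,\la_2])=\lim_{\delta\downarrow0}\lim_{\ve\downarrow0}\frac1{2\pi i}
\int_{\la_1+\delta}^{\la_2+\delta}d\la\,[u(\la+i\ve)-u(\la-i\ve)].
\end{equation}
In particular, a function has at most one jump.\\
$(iii)$ If $u$ has jump $d\mu$ and $p,q$ are analytic near $\R$, then $pu+q$ has
jump $p\,d\mu$.
\end{lemma}

\begin{proof}
$(i)$ Take $r_I(z)=\int_{\R\setminus I}d\mu(\la)\,(\la-z)^{-1}$.

$(ii)$ Take $I\supset[\la_1,\la_2+1]$. Since $r_I$ is continuous across $I$, it
contributes nothing to the inner limit. What remains is Theorem \ref{tA.1} for
the finite measure $\chi_I\,d\mu$.

$(iii)$ By \eqref{2.1},
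\begin{equation}\label{2.3}
p(z)u(z)+q(z)-\int_I\frac{p(\la)\,d\mu(\la)}{\la-z}
=p(z)r_I(z)+q(z)+\int_I d\mu(\la)\,\frac{p(z)-p(\la)}{\la-z}.
\end{equation}
The difference quotient of $p$ extends analytically to $z=\la$, jointly in both
variables, and $\ol I$ is compact. Hence the right-hand side is analytic near
$I$.
\end{proof}

\begin{remark}\label{r2.3}
For meromorphic $u$ with simple poles, item $(iii)$ is the rule
$\operatorname{Res}(pu+q)=p\operatorname{Res}(u)$. The content of the lemma is
classical. Items $(ii)$ and $(iii)$ together are a form of the
Stieltjes--Liv\v sic inversion formula (cf.\ \cite[Lemma 2.1]{KK74}), and
discarding functions analytic across $\R$ is the point of view of Sato's
hyperfunctions \cite{Sa59}. A difference quotient as in \eqref{2.3} also occurs
in the proof of \cite[Theorem 4.1]{KST12}, where it gives a representation of $m$
after the expansion theorem has been established. We use it to establish that
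theorem.
\end{remark}

\section{The Expansion for Strongly Singular Potentials}\label{s3}

We work under the assumptions of \cite[Hypothesis 3.1]{GZ06}, omitting the tildes
and the subscripts $+$ used there.

\begin{hypothesis}\label{h3.1}
$(i)$ $a\in\R$ and $V$ satisfies \eqref{1.1}.\\
$(ii)$ Both $a$ and $\infty$ are limit point endpoints for
$\tau=-d^2/dx^2+V$.\\
$(iii)$ For $z$ in an open set $\cO\subseteq\C$ containing $\R$, there are
solutions $\phi(z,\cdot)$ of $\tau\psi=z\psi$ such that\\
\indent $(\alpha)$ $\phi(\cdot,x)$ is analytic in $\cO$ for each $x>a$;\\
\indent $(\beta)$ $\phi(\la,\cdot)$ is real-valued and not identically zero for
each $\la\in\R$;\\
\indent $(\gamma)$ $\phi(z,\cdot)$ is square integrable near $a$ for each nonreal
$z$ close enough to $\R$.
\end{hypothesis}

The condition $\phi(\la,\cdot)\not\equiv0$ is tacit in \cite{GZ06}. It is needed
there for the normalization \eqref{3.2} below, and hence for the definition of
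$m$.

We use three textbook facts (see, e.g., \cite[Ch.\ 9]{Te14}). First, by $(ii)$,
the operator $Hf=\tau f$ on
\begin{equation}\label{3.1}
\dom(H)=\{f\in L^2\,|\,f,f'\in AC_{\mathrm{loc}}((a,\infty)),\ \tau f\in L^2\}
\end{equation}
is self-adjoint in $L^2=L^2((a,\infty);dx)$. Second, for nonreal $z$ the
solutions of $\tau\psi=z\psi$ that are square integrable near $\infty$ form a
one-dimensional space. Third, for fixed $x_0>a$, the solutions $c(z,x)$ and
$s(z,x)$ with $c=s'=1$ and $c'=s=0$ at $x_0$ are entire in $z$ and continuous in
$(z,x)$.

The coefficient $m$ is defined by means of a second solution $\theta(z,\cdot)$,
analytic in $z$ near $\R$ and real for real $z$, with
\begin{equation}\label{3.2}
\theta\phi'-\theta'\phi=1.
\end{equation}
To see that one exists, write $\phi=A(z)c+B(z)s$. Then $A=\phi(\cdot,x_0)$ is
analytic. So is $B=(\phi-Ac)/s$, since for each $z_0$ one can choose $x$ with
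$s(z_0,x)\ne0$. By $(\beta)$, $A$ and $B$ are real with $A^2+B^2>0$ on $\R$, so
one may take $\theta=(Bc-As)/(A^2+B^2)$, as in \cite{GZ06}. We fix this or any
other admissible $\theta$. Expansion in $c$ and $s$ also shows that $\phi$ and
$\theta$ are continuous in $(z,x)$.

Shrink $\cO$ to a union of discs centered on $\R$, still containing $\R$, on
which $\theta$ is defined and $(\gamma)$ holds. For $z\in\cO\setminus\R$ the
solution $\phi(z,\cdot)$ is not square integrable near $\infty$, because $H$ has
no nonreal eigenvalues. Hence there is a unique number $m(z)$ such that
\begin{equation}\label{3.3}
\theta(z,\cdot)+m(z)\phi(z,\cdot)\ \text{ is square integrable near }\infty.
\end{equation}
Uniqueness and the reflection principle for $\phi$ and $\theta$ give
$m(\ol z)=\ol{m(z)}$. No other property of $m$ is needed in advance.

Let $L^2_c$ be the space of functions in $L^2$ with compact support in
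$(a,\infty)$. For $f\in L^2_c$ the transform
\begin{equation}\label{3.4}
\wh f(z)=\int_a^\infty dx\,\phi(z,x)f(x)
\end{equation}
is analytic in $\cO$. Scalar products are linear in the second argument. We write
$\mu_{f,g}(\cdot)=(f,E_H(\cdot)g)$, so that by the spectral theorem
\begin{equation}\label{3.5}
(f,(H-z)^{-1}g)=\int_\R\frac{d\mu_{f,g}(\la)}{\la-z},\quad z\in\C\setminus\R.
\end{equation}

We begin with \eqref{1.2}. For $f=g$ it is \cite[Lemma 3.1]{KST12}, and for
characteristic functions of intervals it appears in the proof of
\cite[Lemma 3.4]{GZ06}.

\begin{lemma}\label{l3.2}
Assume Hypothesis \ref{h3.1} and let $f,g\in L^2_c$. Then there is a function
$q_{f,g}$, analytic in $\cO$, such that
\begin{equation}\label{3.6}
(f,(H-z)^{-1}g)=\ol{\wh f(\ol z)}\,\wh g(z)\,m(z)+q_{f,g}(z),\quad
z\in\cO\setminus\R.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{3.2}, the function
\[
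v(z,x)=\theta(z,x)\int_a^x dy\,\phi(z,y)g(y)
+\phi(z,x)\int_x^\infty dy\,\theta(z,y)g(y)
\]
solves $(\tau-z)v=g$, and hence so does $v+\wh g\,m\,\phi$. The latter is a
multiple of $\phi$ to the left of $\supp(g)$ and equals $\wh g\,(\theta+m\phi)$
to the right of it. It therefore lies in $\dom(H)$ and equals $(H-z)^{-1}g$. This
gives \eqref{3.6} with $q_{f,g}(z)=\int_a^\infty dx\,\ol{f(x)}\,v(z,x)$.
\end{proof}

The next lemma allows us to solve \eqref{3.6} for $m$ along the whole real axis
at once.

\begin{lemma}\label{l3.3}
Assume Hypothesis \ref{h3.1}. Then there is a step function $h\in L^2_c$ such
that $\wh h(\la)\neq0$ for all $\la\in\R$.
\end{lemma}

\begin{proof}
Consider the real-valued function $\Phi(\la,y)=\int_{x_0}^y dx\,\phi(\la,x)$,
$\la\in\R$, $y>x_0$. The zeros of the nontrivial solution $\phi(\la,\cdot)$ do
not accumulate in $(a,\infty)$. By Rolle's theorem, $\Phi(\la,\cdot)$ therefore
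has at most countably many zeros for each $\la$. Choose $y_1$ with
$\Phi(0,y_1)\ne0$. The real zeros of the analytic function $\Phi(\cdot,y_1)$ form
an at most countable set $Z$. Avoiding countably many values, choose $y_2$ with
$\Phi(\la,y_2)\neq0$ for all $\la\in Z$, and put
\begin{equation}\label{3.7}
h=\chi_{[x_0,y_1]}+i\chi_{[x_0,y_2]}.
\end{equation}
The real and imaginary parts of $\wh h(\la)=\Phi(\la,y_1)+i\Phi(\la,y_2)$ never
vanish together.
\end{proof}

We fix such an $h$ and turn to the main result, \cite[Theorem 3.5]{GZ06}. Our
statement includes the existence of $d\rho$, which is part of
\cite[Lemma 3.4]{GZ06}. We write $M_G$ for the maximal operator of multiplication
by $G$ in $L^2(\R;d\rho)$.

\begin{theorem}\label{t3.4}
Assume Hypothesis \ref{h3.1}. Then there is a unique nonnegative measure $d\rho$
such that
\begin{equation}\label{3.8}
\rho((\la_1,\la_2])=\lim_{\delta\downarrow0}\lim_{\ve\downarrow0}\frac1\pi
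\int_{\la_1+\delta}^{\la_2+\delta}d\la\,\Im(m(\la+i\ve))
\end{equation}
for all real $\la_1<\la_2$. If $f,g\in L^2_c$ $($in particular, if
$f,g\in C_0^\infty((a,\infty)))$, then $\wh f,\wh g\in L^2(\R;d\rho)$, and for
all $F\in C(\R)$ and real $\la_1<\la_2$,
\begin{equation}\label{3.9}
\big(f,F(H)E_H((\la_1,\la_2])g\big)
=\big(\wh f,M_FM_{\chi_{(\la_1,\la_2]}}\wh g\big)_{L^2(\R;d\rho)}.
\end{equation}
\end{theorem}

\begin{proof}
The analytic function $\ol{\wh h(\ol z)}\,\wh h(z)$ equals $|\wh h|^2>0$ on $\R$,
so its reciprocal $p$ is analytic near $\R$. By \eqref{3.6},
\[
m(z)=p(z)\,(h,(H-z)^{-1}h)-p(z)\,q_{h,h}(z).
\]
Hence, by \eqref{3.5} and Lemma \ref{l2.2}\,$(i)$, $(iii)$, $m$ has the
nonnegative jump
\begin{equation}\label{3.10}
d\rho=|\wh h|^{-2}\,d\mu_{h,h}.
\end{equation}
Lemma \ref{l2.2}\,$(ii)$ and $m(\ol z)=\ol{m(z)}$ give \eqref{3.8}, which in turn
determines $d\rho$.

Now let $f,g\in L^2_c$. By Lemma \ref{l2.2}\,$(i)$, $(iii)$, the left-hand side
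of \eqref{3.6} has jump $d\mu_{f,g}$ and the right-hand side has jump
$\ol{\wh f}\,\wh g\,d\rho$. Since jumps are unique,
\begin{equation}\label{3.11}
d\mu_{f,g}=\ol{\wh f}\,\wh g\,d\rho.
\end{equation}
Taking $f=g$ shows that $\int_\R d\rho\,|\wh f|^2=\|f\|^2<\infty$. Integrating
$F\chi_{(\la_1,\la_2]}$ against \eqref{3.11} gives \eqref{3.9}.
\end{proof}

The same function $h$ yields the accompanying spectral representation,
\cite[Theorem 3.6]{GZ06}.

\begin{theorem}\label{t3.5}
Assume Hypothesis \ref{h3.1}. The map $f\mapsto\wh f$ extends from $L^2_c$ to a
unitary operator $U\colon L^2\to L^2(\R;d\rho)$, and
\begin{equation}\label{3.12}
UF(H)U^{-1}=M_F
\end{equation}
for every Borel function $F\colon\R\to\C$. In particular, $\sigma(F(H))$ is the
$d\rho$-essential range of $F$, $\sigma(H)=\supp(d\rho)$, and $H$ has simple
spectrum, with cyclic vector $h$.
\end{theorem}

\begin{proof}
By \eqref{3.10}, $\int d\mu_{h,h}\,|k/\wh h|^2=\int d\rho\,|k|^2$. By the
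functional calculus,
\begin{equation}\label{3.13}
Jk=(k/\wh h)(H)\,h,\quad k\in L^2(\R;d\rho),
\end{equation}
therefore defines a linear isometry into $L^2$, with $JM_{\chi_S}=E_H(S)J$ for
all Borel sets $S$. For $f\in L^2_c$, \eqref{3.11} gives
\begin{equation}\label{3.14}
(f,Jk)=\int_\R d\mu_{f,h}\,\frac{k}{\wh h}=\int_\R d\rho\,\ol{\wh f}\,k.
\end{equation}
If $k=\wh g$ with $g\in L^2_c$, the last integral equals $(f,g)$, again by
\eqref{3.11}. Thus $J\wh g=g$. So $J$ has dense range and is unitary, and
$U=J^{-1}$ extends $g\mapsto\wh g$. Finally, $UE_H(S)U^{-1}=M_{\chi_S}$ implies
\eqref{3.12}, and $h$ is cyclic because the map \eqref{3.13} is onto.
\end{proof}

For compactly supported $k$, Fubini's theorem in \eqref{3.14} shows that
$(Jk)(x)=\int d\rho(\la)\,\phi(\la,x)k(\la)$. By continuity one obtains the usual
pair of formulas, with limits in the respective $L^2$-norms,
\begin{equation}\label{3.15}
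Uf=\limean_{b\downarrow a,\ b'\uparrow\infty}\int_b^{b'}dx\,\phi(\cdot,x)f(x),
\qquad
U^{-1}k=\limean_{N\uparrow\infty}\int_{[-N,N]}d\rho(\la)\,\phi(\la,\cdot)k(\la).
\end{equation}

\begin{remark}\label{r3.6}
We have shown that near each bounded open interval $I$, $m$ is the Borel
transform of the finite nonnegative measure $\chi_I\,d\rho$ plus an analytic
function. The latter is real on $I$ by symmetry. So $m$ has the local boundary
behavior of a Herglotz function. The bounds and limits in
\cite[Lemma 3.4]{GZ06}, which enter the original proof as prerequisites, are here
consequences.
\end{remark}

\begin{remark}\label{r3.7}
The limit point assumptions served only to define $H$ and $m$ and to recognize an
element of $\dom(H)$ in Lemma \ref{l3.2}. The proofs therefore apply unchanged to
a self-adjoint realization of $\tau$ with separated boundary conditions on any
interval $(a,b)$, $-\infty\le a<b\le\infty$. One requires in addition that $\phi$
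satisfy the boundary condition at $a$, and $\theta+m\phi$ the one at $b$, if
present. This covers the setting of \cite[Lemma 3.3, Theorem 3.4]{KST12}, as well
as that of a regular endpoint.
\end{remark}

\section{The Bessel Example}\label{s4}

Nothing in this section is needed for the proofs above. Let $a=0$,
$\gamma\in[1,\infty)$, and
\begin{equation}\label{4.1}
V(x)=\frac{\gamma^2-1/4}{x^2},\qquad
\phi(z,x)=z^{-\gamma/2}x^{1/2}J_\gamma(z^{1/2}x),
\end{equation}
with $J_\gamma$ the Bessel function of order $\gamma$. For this normalization of
$\phi$, the coefficient computed in \cite[Sect.\ 4]{GZ06} reads, with principal
branches,
\begin{equation}\label{4.2}
m(z)=\begin{cases}
-\dfrac{\pi}{2\sin(\pi\gamma)}\,(-z)^\gamma,&\gamma\notin\N,\\[3mm]
-\dfrac12\,z^\gamma\ln(-z),&\gamma\in\N,
\end{cases}
\qquad z\in\C\setminus[0,\infty).
\end{equation}
Let $n$ be the smallest integer with $n\ge\gamma$. Then $m(z)=\frac12z^nu(z)$,
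where
\[
u(z)=\int_0^\infty\frac{\la^{\gamma-n}\,d\la}{\la-z}\ \text{ if }\gamma\notin\N,
\qquad
u(z)=\int_0^\infty d\la\,\Big[\frac1{\la-z}-\frac1{\la+1}\Big]\ \text{ if }
\gamma\in\N.
\]
In both cases $u$ has jump $\chi_{(0,\infty)}(\la)\la^{\gamma-n}d\la$, directly
from Definition \ref{d2.1}. Lemma \ref{l2.2}\,$(iii)$ then gives the familiar
measure of the Hankel transform,
\begin{equation}\label{4.3}
d\rho(\la)=\tfrac12\,\chi_{(0,\infty)}(\la)\,\la^\gamma\,d\la.
\end{equation}

\begin{remark}\label{r4.1}
In this example no real-valued $f\in L^2_c$ can play the role of $h$. Indeed, by
Fubini's theorem and Weber's integral
$\int_0^\infty dk\,k^{\gamma+1}e^{-tk^2}J_\gamma(kx)
=(2t)^{-\gamma-1}x^\gamma e^{-x^2/(4t)}$, $t>0$ (cf.\ \cite[Sect.\ 11.4]{AS72}),
\[
\int_0^\infty d\rho(\la)\,e^{-t\la}\wh f(\la)
=(2t)^{-\gamma-1}\int_0^\infty dx\,x^{\gamma+1/2}e^{-x^2/(4t)}f(x).
\]
The right-hand side tends to $0$ as $t\downarrow0$, since $f$ vanishes near
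$x=0$. If the real function $\wh f$ had no zero in $(0,\infty)$, the modulus of
the left-hand side would be positive and would increase as $t\downarrow0$. Thus
the global formula \eqref{3.10} requires a complex-valued test function.
\end{remark}

\appendix
\section{The Stieltjes Inversion Formula}\label{sA}

For completeness we include the standard proof of the formula used in Lemma
\ref{l2.2}\,$(ii)$.

\begin{theorem}\label{tA.1}
Let $d\mu$ be a finite complex measure on $\R$ and
$u(z)=\int_\R d\mu(t)\,(t-z)^{-1}$. Then \eqref{2.2} holds for all real
$\la_1<\la_2$.
\end{theorem}

\begin{proof}
For $\alpha<\beta$, Fubini's theorem gives
\[
\frac1{2\pi i}\int_\alpha^\beta d\la\,[u(\la+i\ve)-u(\la-i\ve)]
=\frac1\pi\int_\R d\mu(t)\Big[\arctan\frac{\beta-t}{\ve}
-\arctan\frac{\alpha-t}{\ve}\Big].
\]
By bounded convergence this tends to
$\frac12[\mu((\alpha,\beta))+\mu([\alpha,\beta])]$ as $\ve\downarrow0$. For
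$\alpha=\la_1+\delta$ and $\beta=\la_2+\delta$, the characteristic functions of
both intervals converge pointwise to $\chi_{(\la_1,\la_2]}$ as
$\delta\downarrow0$, and \eqref{2.2} follows.
\end{proof}

\end{document}
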